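\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[margin=22mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N_0}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\bv}{\mathbf v}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Completable patterns in the Hamburger moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moment problems $\cdot$ Hankel matrix completion $\cdot$ Spectrahedra}
\subjclass[2020]{44A60 $\cdot$ 15A83 $\cdot$ 47A57 $\cdot$ 14P10}

\begin{abstract}
We find all sets of indices on which positivity of the fully specified principal Hankel
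submatrices guarantees that a partial sequence can be completed to a Hamburger moment sequence.
Up to odd indices that impose no restriction, these sets are arithmetic progressions, certain
progressions with one term removed, and affine copies of $\{0,2,3,4,6\}$. We also show that, for
every other finite set of indices, the closed moment cone is not described by any linear matrix
inequality in the given moments.
\end{abstract}

\maketitle

\section{Brief introduction}

Hamburger's theorem recognizes a moment sequence by the positivity of its Hankel matrices. When
some moments are missing, one can still test those principal submatrices whose entries are all
known. For some sets of prescribed indices this test guarantees that the gaps can be filled, and
for others it does not. The question of which sets are \emph{completable} in this sense was taken
up by Choi and Jafari~\cite{CJ}. They found several families of completable sets and several
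counterexamples, but no complete list appears to be known. The corresponding question for
Toeplitz matrices was settled by Johnson, Lundquist and N{\ae}vdal~\cite{JLN}.

We first give the complete list, for finite and infinite sets of indices and for both definite
and semidefinite data. It contains two families of progressions with a missing term and one
sporadic pattern, none of which has a counterpart in the definite Toeplitz case.

We then ask whether other matrices built from the known moments could succeed where the Hankel
submatrices fail. They cannot:
\emph{if a truncated Hamburger problem with gaps is governed by any linear matrix inequality in
its data, then it is governed by the fully specified Hankel submatrices.}

\section{Definitions and basic facts}

A real sequence $(s_k)_{k\ge0}$ is called positive definite (semidefinite) if all the matrices
$(s_{i+j})_{i,j=0}^n$ are positive definite (semidefinite). Throughout, the semidefinite case
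includes the definite one. By Hamburger's theorem~\cite[Ch.~2]{Akhiezer}, the positive
semidefinite sequences are exactly the moment sequences
\[
    s_k=\int_{\R}x^k\,d\mu(x),\qquad k\in\N=\{0,1,2,\dots\},
\]
of positive measures. Such a sequence is positive definite exactly when $\mu$ has infinite
support. We write $g=(g_k)_{k\ge0}$ for the moment sequence of the standard Gaussian measure.

A \emph{pattern} is a set $P\subset\N$. A finite nonempty set $I\subset\N$ is \emph{admissible}
for $P$ if $i+j\in P$ for all $i,j\in I$. A partial sequence $s=(s_k)_{k\in P}$ then defines the
matrix
\[
    H_I(s)=(s_{i+j})_{i,j\in I}.
\]
We call $s$ \emph{partially positive definite} if $H_I(s)\succ0$ for all admissible $I$, and
\emph{partially positive semidefinite} if $H_I(s)\succeq0$ for all admissible $I$. A
\emph{completion} of $s$ is a sequence indexed by $\N$ that agrees with $s$ on $P$. The pattern
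$P$ is \emph{PD-completable} if every partially positive definite sequence on $P$ has a positive
definite completion. \emph{PSD-completable} patterns are defined in the same way with
semidefinite sequences.

Let $E(P)$ denote the set of even elements of $P$. A \emph{window} of $P$ is a set $P\cap[a,b]$
with $a\le b$ in $E(P)$. The union of all windows is the \emph{core} of $P$. Thus the core is
obtained by discarding the odd elements that lie below or above all of $E(P)$. The following
lemma is a two-sided form of the bordering argument of~\cite[Section~3]{CJ}.

\begin{lemma}\label{lm:border}
Let $W$ be a window of $P$, and let a partially positive definite sequence be given on $W$.
Assign arbitrary real values to the odd elements of $P\setminus W$. Then values can be assigned
to the even elements of $P\setminus W$ so that the resulting sequence on $P$ is partially
positive definite.
\end{lemma}

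\begin{proof}
Let $W=P\cap[a,b]$. We enlarge the interval $J=[a,b]$ by two units at a time, first downwards
until it reaches $0$ and then upwards. At each stage we maintain $H_I\succ0$ for all admissible
$I$ with $2I\subset J$.

Let $2j$ be the new endpoint. If $2j\notin P$, no new admissible set appears. Otherwise there are
finitely many new sets $I$, each having $j$ as its least or greatest element. The entry $s_{2j}$
occurs in $H_I$ only once, on the diagonal, and all other entries have already been fixed.
Moreover, $I\setminus\{j\}$ is either empty or satisfies $H_{I\setminus\{j\}}\succ0$. Taking the
Schur complement shows that every sufficiently large value of $s_{2j}$ will do.
\end{proof}

Applied to the pattern $\N$, the lemma says that a positive definite matrix
$(s_{i+j})_{a/2\le i,j\le b/2}$ extends to a positive definite sequence, with the odd-indexed
entries outside $[a,b]$ prescribed at will. This has the following consequence.

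\begin{lemma}\label{lm:core}
Let $E(P)$ be finite and nonempty, and let $Q$ be the core of $P$. A sequence on $P$ is partially
positive definite if and only if its restriction to $Q$ is. It has a positive definite completion
if and only if its restriction to $Q$ has one.
\end{lemma}

\begin{proof}
The patterns $P$ and $Q$ have the same admissible sets. Given a positive definite completion of
the restriction, keep its entries with indices between $\min Q$ and $\max Q$ and border them as
above.
\end{proof}

For a finite nonempty pattern $P$, let $\cM_P\subset\R^P$ be the set of partial sequences that
have a positive definite completion. Let $\cN_P$ be the cone of polynomials
$f=\sum_{k\in P}f_kx^k$ that are nonnegative on $\R$. Put
\[
    L_s(f)=\sum_{k\in P}f_ks_k
    \qquad\text{and}\qquad
    \bv(x)=(x^k)_{k\in P}.
\]
We need the usual duality between these cones.

\begin{lemma}\label{lm:dual}
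The set $\cM_P$ is an open convex cone. Its closure is the closed convex cone generated by the
vectors $\bv(x)$, $x\in\R$, and
\[
    \cM_P=\bigl\{s\in\R^P:\ L_s(f)>0\ \text{ for all }f\in\cN_P\setminus\{0\}\bigr\}.
\]
\end{lemma}

\begin{proof}
Take $n$ with $2n\ge\max P$. By Lemma~\ref{lm:border}, $\cM_P$ is a coordinate projection of the
open convex cone of positive definite Hankel matrices of order $n+1$. Hence it is open and convex.
Its points are integrals of $\bv$, and $\bv(x)+\varepsilon(g_k)_{k\in P}\in\cM_P$ for
$\varepsilon>0$. This identifies the closure, whose dual cone is therefore $\cN_P$. An open convex
set is the interior of its closure, so $\cM_P$ is the interior of the cone dual to $\cN_P$.
\end{proof}

Two symmetries will be used repeatedly. If $a\ge0$ is even and $d\ge1$ is odd, then $x^af(x^d)$
is nonnegative exactly when $f$ is. So $\cM_{a+dP}$ and $\cM_P$ coincide after relabelling the
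coordinates, and a set $I$ admissible for $P$ gives the set $a/2+dI$ admissible for $a+dP$.
Likewise, if $\max P\le2n$, the substitution $f\mapsto x^{2n}f(1/x)$ identifies $\cM_P$ with
$\cM_{2n-P}$, and $I$ corresponds to $n-I$.

\section{The completable patterns}\label{sec:patterns}

Put $F_n=\{0,1,\dots,2n\}$. We call a finite pattern \emph{regular} if it has the form $a+dR$,
where $a\ge0$ is even, $d\ge1$, and one of the following holds:
\begin{enumerate}
\item[(A)] $d$ is even and $R=\{0,1,\dots,n\}$ with $n\ge0$;
\item[(B)] $d$ is odd and $R=F_n$ with $n\ge1$;
\item[(C)] $d$ is odd and $R=F_n\setminus\{1\}$ or $R=F_n\setminus\{2n-1\}$ with $n\ge2$;
\item[(D)] $d$ is odd and $R=\{0,2,3,4,6\}$.
\end{enumerate}

\begin{theorem}\label{th:pd}
A pattern $P\subset\N$ is PD-completable if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $E(P)$ is empty;
\item[(ii)] $E(P)$ is finite and nonempty, and the core of $P$ is regular;
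\item[(iii)] $P=d\N$ for some $d\ge1$, or $P=d\N\setminus\{d\}$ for some odd $d\ge1$.
\end{enumerate}
Every other pattern carries a partially positive definite sequence that does not even have a
positive semidefinite completion.
\end{theorem}

\begin{theorem}\label{th:psd}
A pattern $P\subset\N$ is PSD-completable if and only if $E(P)$ is empty, or $P$ consists of a
single even number, or $P$ is as in Theorem~\ref{th:pd}\,(iii).
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs2}. Much of the sufficiency is known. Choi and
Jafari~\cite{CJ} treated the sets of odd numbers, the finite progressions, the patterns $d\N$, and
the pattern $F_n\setminus\{2n-1\}$. They also observed that $\{0,2,8\}$ and infinite progressions
with a positive even first term are not PD-completable, and they examined matrices of orders three
and four, the range in which $\{0,2,3,4,6\}$ lies. Zalar~\cite{ZalarGaps} solved the truncated
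problem for both patterns in~(C), including singular data. The main point of
Theorems~\ref{th:pd} and~\ref{th:psd} is that the lists are exhaustive.

For general symmetric matrices, completability is equivalent to chordality of the graph of
specified entries~\cite{GJSW}. For Hankel matrices neither implication holds. The graph of
$\{0,2,8\}$ has no edges, while the graph of $\{0,2,3,4,6\}$ is a chordless cycle of length four.
In the Toeplitz case, only the patterns $\{0,d,\dots,nd\}$ are PD-completable~\cite{JLN}.

\begin{remark}
Theorem~4.1 in the arXiv version of~\cite{CJ} asserts that $a+d\N$ is PSD-completable for every
even $a$. This requires $a=0$. Indeed, for $a>0$ let $s_a=1$ and let all other specified entries
vanish. This sequence is partially positive semidefinite. However, a measure with $s_{a+2d}=0$ is
concentrated at the origin and so has $s_a=0$.
\end{remark}

The classification also covers Hankel matrices of a fixed order. The proof is given at the end of
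Section~\ref{sec:proofs2}.

\begin{corollary}\label{cr:finite}
Let $n\ge1$ and $P\subset F_n$.
\begin{enumerate}
\item[(1)] Every partially positive definite sequence on $P$ extends to a positive definite matrix
$(s_{i+j})_{i,j=0}^n$ if and only if $E(P)$ is empty or the core of $P$ is regular.
\item[(2)] Every partially positive semidefinite sequence on $P$ extends to a positive
semidefinite matrix $(s_{i+j})_{i,j=0}^n$ if and only if $E(P)$ is empty, or $P$ consists of a
single even number, or $P$ is regular and contains both $0$ and $2n$.
\end{enumerate}
\end{corollary}

\section{Other linear matrix inequalities}\label{sec:lmi}

A \emph{spectrahedron} is a set $\{s: A_0+A(s)\succeq0\}$, where $A_0$ and $A(s)$ are real
symmetric matrices and $A(s)$ depends linearly on $s$. The closed cone $\overline{\cM_P}$ is
always the closure of a projection of a spectrahedron, since the missing moments can serve as
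auxiliary variables. Averkov and Scheiderer~\cite{AS} obtained lifted descriptions with small
blocks for monomial curves. The next theorem decides when no auxiliary variables are needed.

\begin{theorem}\label{th:lmi}
Let $P$ be a finite pattern containing an even number. The following are equivalent:
\begin{enumerate}
\item[(a)] $P$ is PD-completable;
\item[(b)] $\overline{\cM_P}$ is a spectrahedron;
\item[(c)] the core of $P$ is regular;
\item[(d)] every $f\in\cN_P$ is a sum of squares of polynomials, each of which has its exponents
in an admissible set.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:proofs1}. The substitution $y=x^2$ shows that the Stieltjes
problem with prescribed indices $R$ is the Hamburger problem with pattern $2R$. Hence:

\begin{corollary}
For a finite nonempty set $R\subset\N$, the closed convex cone generated by the vectors
$(y^k)_{k\in R}$, $y\ge0$, is a spectrahedron if and only if $R$ is an arithmetic progression.
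\end{corollary}

Gaps also arise in bivariate moment problems on the curves $y^p=x^q$. These problems were solved
for $y=x^3$ by Fialkow~\cite{Fialkow} and for $y^2=x^3$ by Zalar~\cite{ZalarGaps}; see
also~\cite{KZ} for curves of arithmetic genus one. The cases $y=x^4$ and $y^3=x^4$ were raised
in~\cite{ZalarGaps}. The later criteria for $y=x^q$ in~\cite{ZalarCurves,FZ} involve completing a
matrix with several unknown entries. These unknowns cannot be eliminated within the class of
linear matrix inequalities:

\begin{corollary}
Let $1\le p<q$ be coprime and let $n\ge1$. The closure of the cone of bivariate moment vectors of
degree at most $2n$ of measures on the curve $y^p=x^q$ is a spectrahedron if and only if $q\le3$.
\end{corollary}

\begin{proof}
The curve is parametrized by $(t^p,t^q)$, $t\in\R$. So the cone in question is linearly
isomorphic to $\overline{\cM_P}$ with $P=\{pi+qj:\ i,j\in\N,\ i+j\le2n\}$. This pattern is its own
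core and contains $0$, $p$ and $q$. If it is regular, then $a=0$ and $d=1$, so consecutive
elements differ by at most $2$. Its first and last differences are the coprime numbers $p$ and
$q-p$. Hence $(p,q)$ is $(1,2)$, $(1,3)$ or $(2,3)$. These pairs give the regular patterns
$F_{2n}$, $F_{3n}\setminus\{6n-1\}$ and $F_{3n}\setminus\{1\}$, respectively.
\end{proof}

\section{Proof of Theorem~\ref{th:lmi}}\label{sec:proofs1}

Call a pattern \emph{reduced} if it is finite and its least and greatest elements are even. We
begin with the positive statement.

\begin{lemma}\label{lm:suff}
Every regular pattern is PD-completable.
\end{lemma}

\begin{proof}
Let $Q=a+dR$ be regular, let $s$ be partially positive definite on $Q$, and let
$f\in\cN_Q\setminus\{0\}$. By Lemma~\ref{lm:dual}, it suffices to show that $L_s(f)>0$. Note that
$L_s(p^2)>0$ whenever $p\ne0$ has its exponents in an admissible set.

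In case (A) we have $f(x)=x^ah(x^d)$, where $h\ge0$ on $[0,\infty)$ and $\deg h\le n$. By the
Markov--Luk\'acs theorem (see e.g.~\cite[Section~3.1]{Schm}), $h(y)=\sigma_0(y)+y\sigma_1(y)$,
where $\sigma_0,\sigma_1$ are sums of squares and both summands have degree at most $n$. Thus $f$
is a sum of squares of polynomials with exponents in one of the admissible sets
\[
    \{a/2+dj:\ 0\le2j\le n\},\qquad \{a/2+d/2+dj:\ 0\le 2j\le n-1\}.
\]

In the remaining cases we may assume that $a=0$ and $d=1$. In cases (B) and (C), write
$f=|p+iq|^2=p^2+q^2$ with real polynomials $p,q$ of degree at most $n$. This settles (B). For (C),
by reflection it is enough to consider $Q=F_n\setminus\{1\}$. After multiplying $p+iq$ by a
unimodular constant, we have $q(0)=0$. Then $0=f_1=2p(0)p'(0)$. So each of $p$ and $q$ has its
exponents in one of the admissible sets $\{1,2,\dots,n\}$ and $\{0,2,3,\dots,n\}$.

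In case (D), the admissible sets $\{1,2\}$, $\{0,2\}$ and $\{1,3\}$ give $s_2,s_4>0$ and
\[
    s_3^2<s_2s_4,\qquad s_2^2<s_0s_4,\qquad s_4^2<s_2s_6.
\]
Put $y=\sqrt{s_4/s_2}$ and $w_\pm=(s_2y\pm s_3)/(2y^3)>0$. Comparing coefficients gives
\[
    L_s(f)=w_+f(y)+w_-f(-y)+\Bigl(s_0-\frac{s_2^2}{s_4}\Bigr)f_0
           +\Bigl(s_6-\frac{s_4^2}{s_2}\Bigr)f_6 .
\]
All four terms are nonnegative. If they all vanished, $f$ would have degree less than six and
multiple zeros at $0$ and $\pm y$, which is impossible.
\end{proof}

By an \emph{LMI cone} we mean a nonempty set $\cK=\{s:A(s)\succ0\}$, where the real symmetric
matrix $A(s)$ has order at least one and depends linearly on $s$. The polynomial $D=\det A$
vanishes on the boundary of $\cK$. Moreover,
\begin{equation}\label{eq:real}
    D(s+\tau u)\ne0\qquad\text{for } s\in\cK,\ \text{real vectors } u,\ \text{and }
    \tau\in\C\setminus\R .
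\end{equation}
Indeed, a nonzero null vector $\xi$ of $A(s)+\tau A(u)$ would satisfy
$\xi^*A(s)\xi+\tau\,\xi^*A(u)\xi=0$, where both forms are real and the first is positive.
Property~\eqref{eq:real} is the real zero condition of Helton and Vinnikov~\cite{HV}.

\begin{lemma}\label{lm:hered}
Let $Q$ be a reduced pattern such that $\overline{\cM_Q}$ is a spectrahedron. Then $\cM_Q$ is an
LMI cone, and so are $\cM_{E(Q)}$ and $\cM_W$ for every window $W$ of $Q$.
\end{lemma}

\begin{proof}
Let $\overline{\cM_Q}=\{s:A_0+A(s)\succeq0\}$. Since this set is a cone containing the origin, we
have $A_0\succeq0$ and $\overline{\cM_Q}=\{s:A(s)\succeq0\}$. Suppose that $A(s)\xi=0$ for some
$s\in\cM_Q$. The linear function $\xi^TA(\cdot)\xi$ is nonnegative on $\cM_Q$ and vanishes at an
interior point, so it vanishes identically. Hence $A(\cdot)\xi=0$ on $\cM_Q$, and therefore
everywhere. Restricting $A$ to the orthogonal complement of the common kernel, we obtain
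$\cM_Q=\{s:A(s)\succ0\}$. This complement is nonzero because $\overline{\cM_Q}\ne\R^Q$.

Symmetrizing a measure preserves its even moments and annihilates the odd ones. So $\cM_{E(Q)}$ is
the section of $\cM_Q$ on which all odd-indexed coordinates vanish, and it is an LMI cone.

Now let $b=\max Q$, let $b'$ be the preceding element of $E(Q)$, and put $W=Q\cap[0,b']$. For
$t\in\R^W$, let $\hat t\in\R^Q$ be its extension by zeros, and let $e_b$ be the last coordinate
vector of $\R^Q$. By the bordering argument of Lemma~\ref{lm:border}, we have $t\in\cM_W$ if and
only if $\hat t+\tau e_b\in\cM_Q$ for all large $\tau$, that is,
\[
    A(\hat t)+\tau A(e_b)\succ0\quad\text{for all large }\tau .
\]
Since $\cM_W$ is nonempty, $A(e_b)\succeq0$. By the Schur complement, the displayed condition then
means that the quadratic form $A(\hat t)$ is positive definite on $\ker A(e_b)$. This kernel is
nonzero because $\cM_W\ne\R^W$. Thus $\cM_W$ is an LMI cone. The lower end of $Q$ is treated by
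reflection, and every window is reached by finitely many such steps.
\end{proof}

The next two lemmas turn~\eqref{eq:real} into restrictions on the pattern.

\begin{lemma}\label{lm:mid}
Let $a<k<b$ be integers, and let $\cK\subset\R^3$ be an LMI cone invariant under the maps
\[
    (s_a,s_k,s_b)\mapsto(s_a,\,t^{k-a}s_k,\,t^{b-a}s_b),\qquad t>0.
\]
Suppose that the set $\{y:(1,y,1)\in\cK\}$ is bounded and contains a positive number. Then
$2k=a+b$.
\end{lemma}

\begin{proof}
Let $c>0$ be the supremum of that set. The point $(1,c,1)$ lies on the boundary of $\cK$, so
\[
    D(1,c\,t^{k-a},t^{b-a})=0
\]
for all $t>0$, and hence for all complex $t$. The choice $t=e^{2\pi i/(b-a)}$ gives
$D(1,ce^{i\varphi},1)=0$, where $\varphi=2\pi(k-a)/(b-a)\in(0,2\pi)$. By~\eqref{eq:real} with
$u=(0,1,0)$, the number $ce^{i\varphi}$ is real. Therefore $\varphi=\pi$.
\end{proof}

\begin{lemma}\label{lm:zeros}
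Let $\cM_Q$ be an LMI cone, and let $U\subset\R^m$ be a nonempty open set. Suppose that, for each
$(x_1,\dots,x_m)\in U$, some nonzero $f\in\cN_Q$ vanishes at $x_1,\dots,x_m$. Then, for arbitrary
complex numbers $z_1,\dots,z_m$, some nonzero $f\in\cN_Q$ vanishes at $z_1,\dots,z_m$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_m)\in U$ and $w_1,\dots,w_m>0$. By Lemma~\ref{lm:dual}, the vector
$\sum_jw_j\bv(x_j)$ lies on the boundary of $\cM_Q$. So the polynomial
$D\bigl(\sum_jw_j\bv(x_j)\bigr)$ in the variables $w_j,x_j$ vanishes on an open subset of
$\R^{2m}$, and hence on all of $\C^{2m}$. By~\eqref{eq:real} with $\tau=i$, the real linear
subspace
\[
    V=\Bigl\{\operatorname{Re}\sum_{j=1}^mw_j\bv(z_j):\ w_1,\dots,w_m\in\C\Bigr\}
\]
does not meet the open convex set $\cM_Q$. Consequently, some linear functional $s\mapsto L_s(f)$
vanishes on $V$ and is positive on $\cM_Q$. The first property gives $f(z_j)=0$ for all $j$. The
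second gives $f\in\cN_Q\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lmi}]
Let $Q$ be the core of $P$. By Lemma~\ref{lm:core}, $\cM_P=\cM_Q\times\R^{P\setminus Q}$. Also
$\cN_P=\cN_Q$, since the lowest and highest exponents of a nonnegative polynomial are even. We may
therefore assume that $P=Q$.

The implication (c)$\Rightarrow$(a) is Lemma~\ref{lm:suff}. Condition (a) says that $\cM_Q$ equals
the open cone $\{s:H_I(s)\succ0\text{ for all admissible }I\}$. Equivalently,
\begin{equation}\label{eq:closure}
    \overline{\cM_Q}=\{s:H_I(s)\succeq0\text{ for all admissible }I\}.
\end{equation}
There are finitely many admissible sets, so (a)$\Rightarrow$(b).

Let $\Sigma$ be the cone of the sums of squares described in (d). It is the image of a finite
product of cones of positive semidefinite Gram matrices, under a linear map that annihilates no
nonzero element of this product. Hence $\Sigma$ is closed. The two sides of~\eqref{eq:closure} are
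the cones dual to $\cN_Q$ and $\Sigma$, respectively. This proves (a)$\Leftrightarrow$(d).

It remains to prove (b)$\Rightarrow$(c). Assume (b), and assume that $Q$ has more than one
element, since otherwise it is regular.

\emph{Step 1: the even elements form a progression, and the odd elements are midpoints.}
Let $a<k<b$ be consecutive elements of $E(Q)$. Applying Lemma~\ref{lm:hered} twice shows that
$\cK=\cM_{\{a,k,b\}}$ is an LMI cone. Dilating and rescaling measures shows that $\cK$ has the
invariance required in Lemma~\ref{lm:mid}. A suitably dilated and rescaled Gaussian measure gives
a point $(1,y,1)\in\cK$ with $y>0$. The inequality $|x|^k\le x^a+x^b$ shows that $|y|\le2$ for all
points $(1,y,1)\in\cK$. Hence $2k=a+b$.

Now let $a<b$ be consecutive elements of $E(Q)$, and let $k\in Q$ be an odd number between them.
Put $W=Q\cap[a,b]$, and let $\cK$ be the section of $\cM_W$ on which all odd-indexed coordinates
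other than $s_k$ vanish. This is an LMI cone with the same invariance. A Gaussian measure gives
$(1,0,1)\in\cK$, so $(1,y,1)\in\cK$ for small $y>0$. The bound $|y|\le2$ holds as before, and
again $2k=a+b$.

Thus $E(Q)=a+d\,\{0,2,\dots,2n\}$ for some even $a$ and some $d,n\ge1$, and all odd elements of $Q$
lie in $a+d\,\{1,3,\dots,2n-1\}$. If there are no odd elements, $Q$ is of type (A). Otherwise $d$
is odd, and we may assume that
\[
    \{0,2,\dots,2n\}\subsetneq Q\subset F_n .
\]

\emph{Step 2: if $k$ is odd, $3\le k\le2n-3$ and $k\notin Q$, then $k\pm2\notin Q$.}
Suppose otherwise. After a shift and possibly a reflection, the window $Q\cap[k-3,k+3]$ becomes a
pattern $W$ such that $\cM_W$ is an LMI cone and
\[
    \{0,1,2,4,6\}\subset W\subset\{0,1,2,4,5,6\}.
\]
For $x_1,x_2>0$, put $\sigma=x_1+x_2$ and $\rho=x_1x_2$. The polynomial
\[
    (x^2-\sigma x+\rho)^2\,(x^2+2\sigma x+\sigma^2+\rho)
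\]
is nonnegative and vanishes at $x_1$ and $x_2$. Its coefficients of $x^5$ and $x^3$ are
\[
    2\sigma-2\sigma=0
    \qquad\text{and}\qquad
    -2\sigma(\sigma^2+\rho)+2\sigma(\sigma^2+2\rho)-2\sigma\rho=0,
\]
so it belongs to $\cN_W$. By Lemma~\ref{lm:zeros}, some nonzero $f\in\cN_W$ vanishes at $-1$ and
at $e^{i\pi/3}$. Then
\[
    f=(x+1)^2(x^2-x+1)\,r=(x^4+x^3+x+1)\,r,
\]
where $r=r_0+r_1x+r_2x^2$ is nonnegative and nonzero. This gives $f_3=r_0+r_2>0$, contradicting
$3\notin W$.

If one of the odd numbers $3,5,\dots,2n-3$ were missing from $Q$, repeated use of Step~2 would
show that $Q$ has no odd elements. Hence only $1$ and $2n-1$ can be missing from $F_n$. If at most
one element is missing, $Q$ is of type (B) or (C). If two are missing, then $n\ge3$ because $Q$
contains an odd number, and $n=3$ gives type (D).

\emph{Step 3: the pattern $Q=F_n\setminus\{1,2n-1\}$ with $n\ge4$ is impossible.}
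Put $m=n-1\ge3$. For distinct nonzero real numbers $x_1,\dots,x_m$, let
\[
    q(x)=\prod_{j=1}^m(x-x_j),\qquad
    \alpha=\sum_{j=1}^m\frac1{x_j},\qquad
    \beta=\sum_{j=1}^mx_j .
\]
The nonnegative polynomials of degree at most $2n$ that vanish at all the $x_j$ are $f=q^2r$ with
$r=r_0+r_1x+r_2x^2$ nonnegative. Here
\[
    f_1=q(0)^2(r_1-2\alpha r_0)\qquad\text{and}\qquad f_{2n-1}=r_1-2\beta r_2 .
\]
If $\alpha,\beta>0$, both coefficients vanish exactly when $r$ is a multiple of
$\beta+2\alpha\beta x+\alpha x^2$. So, when $\alpha,\beta>0$, a nonzero $f\in\cN_Q$ vanishing at
all the $x_j$ exists if and only if $\alpha\beta\le1$.

The conditions $\alpha>0$, $\beta>0$ and $\alpha\beta<1$ define an open set of $m$-tuples. To see
that it is nonempty, fix distinct positive $x_1,\dots,x_{m-1}$ with sum $S$, and take
$x_m=\varepsilon-S$. Then $\beta=\varepsilon$. As $\varepsilon\downarrow0$, the number $\alpha$
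tends to $\sum_{j<m}1/x_j-1/S$, which is positive because $m-1\ge2$. By Lemma~\ref{lm:zeros},
every $m$-tuple must therefore consist of zeros of some nonzero $f\in\cN_Q$. But for distinct
positive $x_1,\dots,x_m$, the Cauchy--Schwarz inequality gives $\alpha\beta\ge m^2>1$. This
contradiction completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{th:pd} and~\ref{th:psd}}\label{sec:proofs2}

There are two obstructions to completability. The first is inherited from a finite window.

\begin{lemma}\label{lm:window}
If $P$ has a window $W$ that is not regular, then some partially positive definite sequence on $P$
has its restriction to $W$ outside $\overline{\cM_W}$. In particular, this sequence has no
positive semidefinite completion.
\end{lemma}

\begin{proof}
The partially positive definite sequences on $W$ form an open set. By Theorem~\ref{th:lmi}, this
set is not contained in $\cM_W$, which is the interior of $\overline{\cM_W}$. So it contains a
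point outside $\overline{\cM_W}$. Extend this point to $P$ by Lemma~\ref{lm:border}. By
Lemma~\ref{lm:dual}, the restriction to $W$ of any moment sequence lies in $\overline{\cM_W}$.
\end{proof}

The second obstruction cannot be seen in any finite window. Its source is that a determinate tail
of a moment sequence fixes the measure away from the origin, and so leaves no freedom for
bordering. Dyachenko~\cite{Dya} used this argument to prove rigidity of moment sequences.

\begin{lemma}\label{lm:tail}
Let $E(P)=a+2d\N$ with $a>0$ and $d\ge1$. Then some partially positive definite sequence on $P$
has no positive semidefinite completion.
\end{lemma}

\begin{proof}
For $k\in P$, put $s_k=1/(k-a+1)$ if $k\ge a$, and $s_k=0$ if $k<a$. Every admissible set $I$ lies
in $[a/2,\infty)$, and $H_I(s)$ is the Gram matrix of the functions $x^{i-a/2}$, $i\in I$, in
$L^2(0,1)$. So $s$ is partially positive definite.

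Suppose that $s_k$ is the $k$th moment of a finite measure $\mu$ for every $k\in P$. Infinitely
many even moments of $\mu$ are at most $1$, so $\mu$ is supported on $[-1,1]$. The identity
\[
    \int_{-1}^1x^a\phi(|x|)\,d\mu(x)=\int_0^1\phi(x)\,dx
\]
holds for $\phi(x)=x^{2dj}$, $j\in\N$. By the Weierstrass theorem, it holds for every continuous
$\phi$ on $[0,1]$. Taking $\phi(x)=1/(x^a+\varepsilon)$, we obtain
\[
    \mu(\R)\ge\int_0^1\frac{dx}{x^a+\varepsilon}.
\]
The right-hand side tends to infinity as $\varepsilon\downarrow0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:pd} and~\ref{th:psd}]
Suppose first that $E(P)$ is empty. Put $s_0=1$ and apply Lemma~\ref{lm:border} to the window
$\{0\}$ of $\N$. This gives a positive definite completion of an arbitrary sequence on $P$.

Next, let $E(P)$ be finite and nonempty. Theorem~\ref{th:pd} then follows from
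Lemmas~\ref{lm:core}, \ref{lm:suff} and~\ref{lm:window}. For Theorem~\ref{th:psd}, put
$a=\min E(P)$. If $P=\{a\}$, the mass $s_a\ge0$ placed at the point $1$ gives a completion.
Otherwise, let $k=\max E(P)$ if $E(P)$ has at least two elements, and let $k$ be any odd element
of $P$ if it does not. Put $s_k=1$, and let all other entries vanish. The entry $s_k$ does not
occur off the diagonal of any $H_I(s)$, so $s$ is partially positive semidefinite. A measure with
$s_a=0$ has no mass outside the origin, so its $k$th moment is zero. Hence $P$ is not
PSD-completable.

Finally, let $E(P)$ be infinite, and suppose that every partially positive definite sequence on
$P$ has a positive semidefinite completion. By Lemma~\ref{lm:window}, all windows of $P$ are
regular. So $E(P)=a+2d\N$ for some $d\ge1$, and $a=0$ by Lemma~\ref{lm:tail}. If $P$ has no odd
elements, then $P=2d\N$. Otherwise, for all large $n$, the window $P\cap[0,2dn]$ is of type (B) or
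(C). Then $d$ is odd, and this window is a subset of $d\N$ containing $2d,3d,\dots,(2n-2)d$.
Letting $n\to\infty$, we find that $P=d\N$ or $P=d\N\setminus\{d\}$. This proves necessity in both
theorems, together with the last assertion of Theorem~\ref{th:pd}.

Conversely, let $P$ be as in (iii), and let $s$ be partially positive semidefinite on $P$. For
$n\ge2$ the window $P\cap[0,2dn]$ is regular, and the sequence $s+g/n$ is partially positive
definite on it. Let $t^{(n)}$ be a positive definite completion of this finite sequence. If
$k\le2dm$ and $n\ge m$, the inequality $|x|^k\le1+x^{2dm}$ gives
\[
    |t^{(n)}_k|\le t^{(n)}_0+t^{(n)}_{2dm}\le s_0+g_0+s_{2dm}+g_{2dm}.
\]
By the diagonal process, a subsequence of $(t^{(n)})$ converges entrywise. Its limit $t$ is a
positive semidefinite completion of $s$.

If $s$ is partially positive definite, then $H_I(t)\succ0$ for the arbitrarily large admissible
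sets $I=\{2d,4d,\dots,2dm\}$. A measure representing $t$ therefore has infinite support, so $t$ is
positive definite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:finite}]
Every positive definite Hankel matrix extends to a positive definite sequence, so (1) follows from
Theorem~\ref{th:pd}.

In (2), the first two cases are sufficient by Theorem~\ref{th:psd}. Let $P$ be regular with
$0,2n\in P$. The sequences $s+\varepsilon g$ have positive definite completions. For
$0<\varepsilon\le1$, their entries of index at most $2n$ are bounded by $s_0+g_0+s_{2n}+g_{2n}$.
Any limit point as $\varepsilon\downarrow0$ gives the required matrix.

For necessity, note that a positive semidefinite matrix $(s_{i+j})_{i,j=0}^n$ satisfies
\[
    s_{2i}^2\le s_{2i-2}s_{2i+2}\quad(0<i<n)
    \qquad\text{and}\qquad
    s_{2i+1}^2\le s_{2i}s_{2i+2}\quad(0\le i<n).
\]
So, if one of its diagonal entries is zero, then $s_k=0$ for all $0<k<2n$.

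Suppose that $P$ has the completion property in (2), contains an even number, and has at least two
elements. If $E(P)=\{a\}$, the data with $s_a=0$ and all odd-indexed entries equal to $1$ have no
completion. Hence $a=\min E(P)$ is less than $b=\max E(P)$. If $a>0$, the data with $s_a=1$ and
all other entries zero are partially positive semidefinite and have no completion. The case
$b<2n$ is symmetric. Thus $0,2n\in P$.

If $P$ were not regular, Lemma~\ref{lm:window} would give a partially positive definite sequence
$s\notin\overline{\cM_P}$. However, adding $\varepsilon(g_{i+j})_{i,j=0}^n$ to a positive
semidefinite completion of $s$ gives a positive definite matrix for every $\varepsilon>0$. Hence
$s\in\overline{\cM_P}$, which is a contradiction.
\end{proof}

\end{document}
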